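\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\SG}{\widetilde{\mathrm{G}}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SH}{\widetilde{\mathcal{H}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sph}{\widetilde{\varphi}_0}
\newcommand{\sps}{\widetilde{\psi}_0}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\mathit{vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title[Critical values of the Hitchin functionals]{Critical and asymptotic critical values of the Hitchin functionals on $\G$- and $\SG$-forms}
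\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayther proved that the Hitchin functionals on $\G$ 4-forms, $\SG$ 3-forms and $\SG$ 4-forms have infimum $0$ and supremum $\infty$. This paper shows that, on closed 7-manifolds, the unboundedness persists near or on the critical set. In every cohomology class, $\G$ 4-forms of any prescribed volume can have arbitrarily small torsion in $L^2$. More strongly, the reciprocal of their regularity scale can be made small in $L^p$ for every $p<3$. This exponent is optimal: at $p=3$ the infimum of the corresponding integral is comparable to the simplicial seminorm of the Poincar\'e dual class. For $\SG$ 3-forms and 4-forms, every positive number is a critical value in every non-zero class, attained at a H\"older continuous form.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented 7-manifold, let $\theta^1,\dots,\theta^7$ be the standard basis of $(\R^7)^*$ and set
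\begin{align*}
\psi_0&=\theta^{4567}+\theta^{2367}+\theta^{2345}+\theta^{1357}-\theta^{1346}-\theta^{1256}-\theta^{1247},\\
\sph&=\theta^{123}-\theta^{145}-\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356},\\
\sps&=\theta^{4567}-\theta^{2367}-\theta^{2345}+\theta^{1357}-\theta^{1346}-\theta^{1256}-\theta^{1247}.
\end{align*}
Forms which take these shapes in some oriented coframe at each point are called $\G$ 4-forms, $\SG$ 3-forms and $\SG$ 4-forms, respectively. Such a form $\sigma$ determines a metric, a volume form $\vol_\sigma$ and a Hodge star. The metric is Riemannian in the first case and has signature $(3,4)$ in the other two. If $\sigma$ is closed, the Hitchin functional \cite{Hi} assigns to each form of the same type in $[\sigma]$ its total volume. The three functionals are denoted $\HH_4$, $\SH_3$ and $\SH_4$, and the domain of $\HH_4$ is denoted $[\psi]_+$. At a form $\sigma$ of degree $k$, the derivative is
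\begin{equation}\label{deriv}
\dd\beta\longmapsto\frac1k\int_M\dd\beta\wedge\star_\sigma\sigma .
\end{equation}
Thus the critical points are the forms whose torsion $\dd\star_\sigma\sigma$ vanishes.

Mayther \cite[Thm.\ 1.1]{Ma1} proved that all three functionals have infimum $0$ and supremum $\infty$, and his result also covers compact orbifolds with boundary. His forms are built by superposing perturbations at ever finer scales, with no control on the torsion. A second proof of the unboundedness above, by means of the $h$-principle, appears in \cite{Ma2}. These results rule out maximising or minimising the functionals. They leave open the possibility that critical or almost critical points occur only at special volumes, which a min--max argument might detect. This paper shows that such points occur at every volume.

For a $\G$ 4-form $\psi$, define the regularity scale (cf.\ \cite{ChN}) and its integrals by
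\[
r_\psi(x)=\sup\big\{r>0 : |\nabla\psi|\le r^{-1}\text{ and }|\Rm|\le r^{-2}\text{ on }B_r(x)\big\},
\qquad \EE_p(\psi)=\int_M r_\psi^{-p}\,\vol_\psi ,
\]
using the metric of $\psi$. Up to a constant, $\EE_p$ dominates $\int_M(|\dd\star\psi|^p+|\Rm|^{p/2})\vol_\psi$. Write $\|\cdot\|$ for Gromov's simplicial seminorm on $H_*(M;\R)$, and $\|M\|$ for the simplicial volume. Call a class in $H_3(M;\R)$ \emph{toral} if it is a real linear combination of classes represented by maps $T^3\to M$. The main result is as follows.

\begin{Thm}\label{main}
There is a universal constant $C$ with the following property. Let $\psi$ be a closed $\G$ 4-form on $M$, let $c\in H_3(M;\R)$ be Poincar\'e dual to $[\psi]$, and let $V>0$ be arbitrary. Set
\[
e_p=\inf\big\{\EE_p(\psi') : \psi'\in[\psi]_+,\ \HH_4(\psi')=V\big\}.
\]
Then:
\begin{enumerate}
\item $e_p=0$ for all $0<p<3$;
\item $C^{-1}\|c\|\le e_3\le C\|c\|$;
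\item if $c$ is toral, then $e_p=0$ for all $0<p<7$;
\item $e_7\ge C^{-1}\|M\|$.
\end{enumerate}
\end{Thm}

The case $p=2$ shows that every positive number is an asymptotic critical value of $\HH_4$:

\begin{Cor}
For every $V>0$ there are $\psi_n\in[\psi]_+$ with $\HH_4(\psi_n)=V$ and $\int_M|\dd\star\psi_n|^2\vol_{\psi_n}\to0$.
\end{Cor}

Every class on $T^7$ is toral. So is every class when $\pi_1(M)$ is finite, since $H_3(M;\R)$ is then spanned by spheres. Both exponents in Theorem \ref{main} are optimal. Indeed, by H\"older's inequality, $e_q>0$ implies $e_p>0$ for all $p>q$, and on a spin manifold every class contains closed $\G$ 4-forms \cite{CN}. If $Y$ is a closed hyperbolic 3-manifold, then (1) fails for all $p\ge3$ on $Y\times T^4$ with $c=[Y]$. If $S$ is a surface of genus 2, then (3) fails for all $p\ge7$ on $Y\times S\times S$ with $c=0$.

For the other two functionals, the torsion can be removed entirely by passing to the $C^0$ completion. Say that a continuous form \emph{represents} a cohomology class if it is a uniform limit of smooth closed forms in that class. The functionals and formula \eqref{deriv} extend to continuous $\SG$-forms representing a given class.

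\begin{Thm}\label{split}
Let $\phi_*$ be a $\SG$ 3-form on $M$, not necessarily closed, and let $a\in H^3(M;\R)$, $b\in H^4(M;\R)$. There is a continuous $\SG$ 3-form $\phi$ such that $\phi$ represents $a$ and $\star_\phi\phi$ represents $b$ if and only if $\int_Ma\cup b>0$. In this case, $\phi$ can be chosen homotopic to $\phi_*$ and H\"older continuous with exponent $10^{-4}$.

In particular, in every non-zero cohomology class, the set of critical values of the extended functional $\SH_3$ (respectively, $\SH_4$) is $(0,\infty)$.
\end{Thm}

The zero class has no critical points, by scaling.

The upper bounds in Theorem \ref{main} combine the $h$-principle with collapse along tori, as in \cite{CG}, and with Gaifullin's realisation of cycles \cite{Ga}. The lower bounds use Gromov's smoothing argument \cite{Gr} at a variable scale. Theorem \ref{split} is proved by an iteration in the style of Nash \cite{Na} and De Lellis--Sz\'ekelyhidi \cite{DLS}. Its building blocks are explicit plane waves of $\SG$-structures, placed in disjoint pipes; the pipes are borrowed from the Mikado flows of Daneri--Sz\'ekelyhidi \cite{DS}.

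The results have the following limits. They concern closed manifolds only. The optimality in Theorem \ref{main} refers to $\EE_p$, and is not claimed for the $L^p$ norm of the torsion alone. The H\"older exponent has not been optimised, and smooth critical points are not obtained. Finally, the question of whether the Hitchin functional on $\G$ 3-forms is always unbounded above is not settled here.

\section{Preliminaries}

Forms are smooth unless stated otherwise.

\subsection{Flexibility of closed forms}

\begin{Thm}\label{hp}
Let $N$ be an oriented 7-manifold, $P\subset N$ a closed polyhedron and $\sigma$ a closed form on $N$. Let $\sigma_*$ be a $\G$ 4-form, $\SG$ 3-form or $\SG$ 4-form which equals $\sigma$ near $P$. Then there is a form $\beta$, vanishing near $P$, such that $\sigma+\dd\beta$ is of the same type as $\sigma_*$ and is homotopic to it through forms of that type.
\end{Thm}

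This is Gromov's convex integration theorem \cite[Ch.\ 18]{EM} applied to the unknown $\beta$; the required ampleness is proved in \cite{Ma2}. The $h$-principle for $\G$ 4-forms is originally due to Crowley--Nordstr\"om \cite{CN}.

\begin{Thm}\label{hol}
Let $K\subset M$ be a polyhedron of positive codimension and let $\delta>0$. Let $\sigma_1,\sigma_2$ be forms of positive degree, and let $a_1,a_2$ be cohomology classes of the same degrees. After moving $K$ by a diffeomorphism of $M$, one can find closed forms in $a_1,a_2$ which are $\delta$-close to $\sigma_1,\sigma_2$ near $K$.
\end{Thm}

This is the holonomic approximation theorem \cite[Thm.\ 3.1.1]{EM}, applied to a pair of primitives as in \cite[\S4.7]{EM}.

\begin{Thm}\label{vol}
Let $\phi$ be a closed $\SG$ 3-form on a compact 7-manifold with boundary, and let $V>0$. There is a 2-form $\alpha$, supported in the interior, such that $\phi+\dd\alpha$ is a $\SG$ 3-form of volume $V$ homotopic to $\phi$.
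\end{Thm}

This follows from \cite[\S\S3--5]{Ma1}. There, forms of arbitrarily large and arbitrarily small volume are reached in finitely many steps. Each step adds the differential of a form supported in the interior, and can be taken so small that the whole line segment consists of $\SG$ 3-forms. The intermediate value theorem then gives every $V$.

\subsection{The simplicial seminorm}

For $c\in H_k(M;\R)$, the seminorm $\|c\|$ is the infimum of $\sum|t_i|$ over real singular cycles $\sum t_i\Delta_i$ representing $c$. Let $\Gamma=\pi_1(M)$. A $\Gamma$-invariant alternating cocycle $F:\Gamma^{k+1}\to\R$ defines a class $[F]\in H^k(M;\R)$. Gromov's duality and mapping theorems \cite{Gr} give
\begin{equation}\label{dual}
\|c\|=\sup\big\{\langle[F],c\rangle:\sup|F|\le1\big\}.
\end{equation}

\begin{Thm}[Gaifullin \cite{Ga}]\label{gai}
There are a closed, connected, oriented 3-manifold $Y_0$ and a constant $C$, both independent of $M$, with the following property. Given $c\in H_3(M;\Z)$ and $\ep>0$, some non-zero multiple $kc$ is represented by a map from a (possibly disconnected) $d$-sheeted cover of $Y_0$, where $d/|k|\le C\|c\|+\ep$.
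\end{Thm}

A real class is the sum of a rational class and arbitrarily small multiples of finitely many fixed integral classes. Hence, for each $c\in H_3(M;\R)$ and $\ep>0$, there are connected $d_j$-sheeted covers $Y_j$ of $Y_0$, mapping to $M$, and real numbers $t_j$ with
\begin{equation}\label{rep}
c=\sum_jt_j[Y_j],\qquad\sum_jd_j|t_j|\le C\|c\|+\ep .
\end{equation}

\subsection{Linear algebra of $\SG$-forms}\label{alg}

Write $\Lambda^k=\bigwedge^k(\R^7)^*$, with its Euclidean norm, and $\Theta(\phi)=\star_\phi\phi$. The map $\Theta$ is smooth and $\GL_+(7;\R)$-equivariant, $\Theta(\sph)=\sps$, and $\phi\wedge\Theta(\phi)=7\vol_\phi$. Introduce the basis
\[
e^i=\theta^i+\theta^{7-i},\qquad f^i=\theta^i-\theta^{7-i}\quad(i=1,2,3),\qquad z=\theta^7 .
\]
Omitting wedge signs and putting $\omega=\sum e^if^i$, one finds
\[
\sph=\tfrac12\big(z\omega+e^{123}+f^{123}\big),\qquad
\sps=\tfrac12z\big(e^{123}-f^{123}\big)-\tfrac18\omega^2 .
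\]
Under the stabiliser $\SG$ of $\sph$ there is an irreducible decomposition $\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}$, with projections $\pi_1,\pi_7,\pi_{27}$. Here $\Lambda^4_7=\Lambda^1\wedge\sph$. Moreover, $\pi_1Z=0$ if and only if $Z\wedge\sph=0$, and $\pi_7Z=0$ if and only if $Z\wedge\iota_v\sps=0$ for all $v$. The forms $\iota_v\sps$ are spanned by
\[
e^{123}-f^{123},\qquad2ze^{jk}+\omega f^i,\qquad2zf^{jk}+\omega e^i\qquad(ijk\text{ cyclic}).
\]
It follows that $\pi_7$ vanishes on the subspace $\mathcal W$ spanned by $z(e^{123}-f^{123})$ and all the forms $e^{ij}f^{kl}$, and that
\begin{equation}\label{27}
ze^1f^2f^3,\quad zf^1e^2e^3,\quad e^1f^2e^3f^3\ \in\Lambda^4_{27}.
\end{equation}

A \emph{Cartan metric} for a $\SG$ 3-form $\phi$ is a Riemannian metric $h$ such that $(\phi,h)$ is pointwise equivalent to $\sph$ together with the Euclidean metric $g_0$. Cartan metrics are the sections of a bundle with contractible fibre $\SG/\SO(4)$; see \cite[\S5]{Ma1}. A coframe $\vt:TW\to\R^7$ on an open set $W$ is \emph{adapted} to $(\phi,h)$ if $\vt^*\sph=\phi$ and $\vt^*g_0=h$. Since $\SO(4)$ is connected, adapted coframes exist whenever $W$ is homotopy equivalent to a graph.

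Since the orbit of $\sph$ is open, there is a smooth $\SO(4)$-equivariant map $G$ from a neighbourhood of $\sph$ to $\GL_+(7;\R)$ with $G(\sph)=1$ and $G(\varphi)^*\sph=\varphi$. In particular, a form which is $\delta$-close to $\phi$ with respect to $h$ has a Cartan metric which is $O(\delta)$-close to $h$.

\section{Almost torsion-free $\G$ 4-forms of prescribed volume}

This section proves the upper bounds in Theorem \ref{main}. Note that being a $\G$ 4-form does not depend on the orientation, because $-1$ fixes $\psi_0$. The construction uses two models, fixed once and for all.

\emph{The bubble.} The Cayley 4-form on $\R^8$ restricts to a $\G$ 4-form on every hypersurface. It descends to $T^3\times\R^5$, where it has a primitive $\beta_1$. Fix a smooth, closed, convex hypersurface of revolution $X\subset\R^5$ which contains the disc of radius 2 about the origin in $\R^4\times\{0\}$. Then $\dd\beta_1$ restricts to a $\G$ 4-form on $T^3\times RX$ for each $R\ge1$. Fix a 4-form $\mu$ on $X$ of integral 1, supported away from this disc, and let $\mu_R$ be its push-forward to $RX$.

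\emph{The neck.} The manifold $Y_0\times S^3\times\R/\Z$ is parallelisable, so Theorem \ref{hp} gives it an exact $\G$ 4-form $\dd\beta_0$. Fix a 4-form $\nu$ on $S^3\times\R/\Z$ of integral 1 which vanishes near $S^3\times\{0\}$. Fix $\kappa>0$ such that $\dd\beta_0+s\nu$ is a $\G$ 4-form for all $|s|\le\kappa$. The same symbols denote the lifts of these forms to covering spaces.

\begin{Prop}\label{upper}
In the setting of Theorem \ref{main}, suppose that $c=\sum_is_i[T_i]+\sum_jt_j[Y_j]$, where the $T_i$ are 3-tori and the $Y_j$ are connected $d_j$-sheeted covers of $Y_0$, all mapping to $M$. Let $0<p<7$. For all large $\lambda$ there is $\psi_\lambda\in[\psi]_+$ with $\HH_4(\psi_\lambda)=V$ and
\[
\EE_p(\psi_\lambda)\le C_p\,\lambda^{(p-3)/4}\sum_jd_j|t_j|+o(1)\qquad(\lambda\to\infty),
\]
where $C_p$ depends only on $p$.
\end{Prop}

\begin{proof}
By adding a torus with coefficient zero, assume that there is at least one $T_i$. By general position, assume that the $T_i$ and $Y_j$ are disjointly embedded. Since $M$ is spin, their normal bundles are spin, and hence trivial. Choose disjoint tubular neighbourhoods $T_i\times\R^4$ and $Y_j\times\R^4$.

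Let $M'=M\setminus\bigcup T_i$. Inversion in the unit sphere identifies each end of $M'$ with $T^3\times\{y\in\R^4:|y|\ge1\}$, regarded as a subset of $T^3\times\R^5$. Polar coordinates identify a neighbourhood of $\Sigma_j=Y_j\times S^3$ with a neighbourhood of $\Sigma_j\times\{0\}$ in $\Sigma_j\times\R$. Let $P$ be the union of the ends and the $\Sigma_j$. The forms $\dd\beta_1$ and $\dd\beta_0$ define a $\G$ 4-form near $P$.

For suitable trivialisations of the normal bundles, this form extends to a (non-closed) $\G$ 4-form on $M'$. To see this, recall that a $\G$-structure amounts to a metric, a spin structure and a unit spinor up to sign. Near the component of $P$ belonging to $Y=T_i$ or $Y_j$, the spin structures of the model and of $M$ differ by a class in $H^1(Y;\Z/2)$. Every such class is induced by a map $Y\to\mathbb{RP}^3=\SO(3)\subset\SO(4)$, and changing the trivialisation by this map makes the spin structures agree. The metric then extends over $M'$, and so does the unit spinor, because the spinor bundle has rank $8>7$.

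Apply Theorem \ref{hp}, taking $\sigma$ to be the differential of any 3-form which extends the two primitives. This gives a $\G$ 4-form $\dd\beta$ on $M'$ with $\beta=\beta_1$ near the ends and $\beta=\beta_0$ near each $\Sigma_j$.

Now let $R\ge1$ and $n_j=\lceil\lambda|t_j|/\kappa\rceil+1$. Replace each end by the bubble $T^3\times(RX\setminus B_1)$, where $B_1$ is the open unit disc in $\R^4\times\{0\}$. Cut along each $\Sigma_j$ and insert the neck $\Sigma_j\times[0,n_j]$. Since $RX\setminus B_1$ is a disc, the resulting manifold is identified with $M$ by radial reparametrisations of the tubular neighbourhoods. The form $\beta$ extends smoothly over it, by $\beta_1$ on the bubbles and by the periodic form $\beta_0$ on the necks.

Let $\mu_i$ be $\pm\mu_R$ on the $i$th bubble and let $\nu_j$ be $\pm\nu$ on the $j$th neck, both extended by zero. For the appropriate signs, $\mu_i$ and $\nu_j/n_j$ are Thom forms of $T_i$ and $Y_j$. Hence
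\[
\Psi=\dd\beta+\lambda\sum_is_i\mu_i+\sum_j\frac{\lambda t_j}{n_j}\nu_j
\]
is closed and lies in $\lambda[\psi]$. It is a $\G$ 4-form on the necks, because $\lambda|t_j|/n_j\le\kappa$.

Suppose that $R^4\ge\lambda^{3/2}$ and that $\lambda$ is large. After lengths are divided by $R$, the form $\Psi$ on the $i$th bubble is locally the translation-invariant form $\dd\beta_1\pm\lambda R^{-4}s_i\mu$ on $\R^3\times X$. So it is a $\G$ 4-form there too, with $|\nabla\Psi|=O(R^{-1})$ and $|\Rm|=O(R^{-2})$. The total volume of $\Psi$ is continuous in $R$ and equals $vR^4+O(\lambda)$ for a constant $v>0$. One may therefore choose $R$, of order $\lambda^{7/16}$, so that this volume is exactly $V\lambda^{7/4}$. Then $\psi_\lambda=\lambda^{-1}\Psi$ lies in $[\psi]_+$ and has volume $V$.

It remains to estimate $r_\Psi$, which has a positive lower bound independent of $\lambda$. At points of a neck at distance more than 1 from its ends, it has a universal lower bound, and the $j$th neck has volume at most a universal multiple of $d_jn_j$. At a point of a bubble at distance $s$ from its boundary, one has $s=O(R)$ and hence $r_\Psi^{-1}=O((1+s)^{-1})$. The points of a bubble within distance $s$ of its boundary have volume $O(1+s^4)$. The rest of $M$ has bounded volume. Consequently
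\[
\EE_p(\Psi)\le C_p\,\lambda\sum_jd_j|t_j|+O\big(\log R+R^{4-p}\big).
\]
Finally, $\EE_p(\psi_\lambda)=\lambda^{(p-7)/4}\EE_p(\Psi)$, and $\lambda^{(p-7)/4}R^{4-p}=O(\lambda^{-3p/16})$. The estimate follows.
\end{proof}

Together with \eqref{rep}, Proposition \ref{upper} proves Theorem \ref{main}(1) and the upper bound in (2). When $c$ is toral no $Y_j$ is needed, which proves (3).

\section{Lower bounds from bounded cohomology}

The next lemma completes the proof of Theorem \ref{main}. It is Gromov's smoothing argument \cite{Gr}, with a radius which depends on the point.

\begin{Lem}\label{smooth}
Let $g$ be a Riemannian metric on $M$ and let $r:M\to(0,\infty)$ be a 1-Lipschitz function such that $|\Rm|\le r(x)^{-2}$ on $B_{r(x)}(x)$ for every $x$. If $\sigma$ is a closed form Poincar\'e dual to $c\in H_k(M;\R)$, then $\|c\|\le C\int_Mr^{-k}|\sigma|\,\vol_g$, with $C$ universal.
\end{Lem}

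\begin{proof}
Work on the universal cover. Put $f_x(y)=\max\{0,1-4d(x,y)/r(x)\}$, and let $m_x$ be the probability measure with density $f_x/\int f_x$. For $x'$ close to $x$, the function $f_x-f_{x'}$ is supported in $B_{r(x)/2}(x)$ and bounded by $Cd(x,x')/r(x)$. Also, $\int f_x$ is at least half the volume of $B_{r(x)/8}(x)$. The volumes of these two balls are comparable by the Bishop--Gromov inequality. Hence $m_x-m_{x'}$ has total variation at most $Cd(x,x')/r(x)$.

Choose a bounded Borel fundamental domain $D$, and set $u_\gamma(x)=m_x(\gamma D)$ for $\gamma\in\Gamma$. These functions form an equivariant, locally finite, Lipschitz partition of unity, with $\sum_\gamma|\dd u_\gamma|\le C/r$ almost everywhere. For a cocycle $F$ as in \eqref{dual}, the \v Cech--de Rham formula shows that
\[
\eta=\sum F(\gamma_0,\dots,\gamma_k)\,u_{\gamma_0}\,\dd u_{\gamma_1}\wedge\dots\wedge\dd u_{\gamma_k}
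\]
descends to a bounded, weakly closed form on $M$ in the class $\pm[F]$. It satisfies $|\eta|\le Cr^{-k}$. Therefore $|\langle[F],c\rangle|=|\int_M\eta\wedge\sigma|\le C\int_Mr^{-k}|\sigma|\,\vol_g$, and \eqref{dual} gives the result.
\end{proof}

Let $\psi'\in[\psi]_+$. By the triangle inequality, $\min\{r_{\psi'},R\}$ is 1-Lipschitz for every $R>0$. Apply Lemma \ref{smooth} to this function and let $R\to\infty$. Taking $\sigma=\psi'$, for which $|\sigma|^2=7$, gives $\|c\|\le C\EE_3(\psi')$. Taking $\sigma=1$ gives $\|M\|\le C\EE_7(\psi')$. Theorem \ref{main} is proved. \qed

\section{Local torsion-reducing perturbations of $\SG$-forms}

To prove Theorem \ref{split}, one starts from closed forms $\phi\in a$ and $\Psi\in b$ and removes the error $\Psi-\Theta(\phi)$ by adding exact oscillations. This section constructs the oscillations. They are based on the three decomposable forms
\[
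X_{27}=ze^1f^2f^3,\qquad X_7=zf^1e^1e^3,\qquad X_1=-\tfrac14e^1f^1e^2f^2=-\theta^{1256}.
\]

\begin{Lem}\label{basis}
The space $\Lambda^4_{27}$ has a basis of forms $g^*X_{27}$, and the space $\Lambda^4_7\oplus\Lambda^4_{27}$ has a basis of forms $g^*X_7$, where the $g\in\SG$ are rational matrices. Adjoining $X_1$ to the second basis gives a basis of $\Lambda^4$.
\end{Lem}

\begin{proof}
Rational matrices are Zariski dense in $\SG$ \cite[18.3]{Bo}, so it suffices to identify the submodules generated. For $X_{27}$, use \eqref{27}. Next, $X_7\wedge\sph=0$ and $X_7\wedge\omega f^3\ne0$, so $\pi_1X_7=0$ and $\pi_7X_7\ne0$. If $X_7$ were equal to $\xi\wedge\sph$ for a covector $\xi$, the terms without $z$ would force $\xi\in\R z$, which is impossible. Thus $\pi_{27}X_7\ne0$. Lastly, $X_1\wedge\sph=\theta^{1\dots7}$, so $\pi_1X_1\ne0$.
\end{proof}

The following plane waves replace an error $\pm q^2X$ by an error $Z'$ in $\Lambda^4_{27}$, or remove it altogether.

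\begin{Lem}\label{wave}
Let $X$ be the image of $X_1$, $X_7$ or $X_{27}$ under an element of $\SG$, and fix a sign. There are a covector $\xi$, an open interval $I\ni0$ and smooth functions $A,Z',\mu,\nu$ of $(q,t)\in I\times\R/\Z$, with values in $\GL_+(7;\R),\Lambda^4_{27},\Lambda^2,\Lambda^3$ respectively, such that
\begin{equation}\label{waveq}
A^*\sph=\sph+\xi\wedge\partial_t\mu,\qquad A^*(\sps+Z')=\sps\pm q^2X+\xi\wedge\partial_t\nu,
\end{equation}
and such that $A-1,Z',\mu,\nu$ vanish at $q=0$. For $X_7$ and $X_{27}$ one may take $I=\R$, and for $X_{27}$ one may take $Z'=0$.
\end{Lem}

\begin{proof}
By equivariance, assume that $X$ is one of the three forms. It suffices to choose $A$ and $Z'$ so that $A^*\sph-\sph$ and $A^*(\sps+Z')-\sps\mp q^2X$ are divisible by $\xi$ and have mean zero in $t$; then $\mu$ and $\nu$ are found by integration. Put $u=\sqrt2\,q\cos2\pi t$. Basis covectors not mentioned below are fixed by $A^*$.

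\emph{The case $X_{27}$.} Let $\xi=e^1$ and $w=\pm u$, so that $uw$ has mean $\pm q^2$. Define $A^*$ by
\[
e^2\mapsto e^2+uf^2,\qquad e^3\mapsto e^3+wf^3,\qquad f^1\mapsto f^1-uw\,e^1 .
\]
This preserves $\omega$. With $\varpi=uf^2e^3+we^2f^3$, one obtains
\[
A^*\sph=\sph+\tfrac12e^1\varpi,\qquad A^*\sps=\sps+\tfrac12ze^1\varpi+uwX_{27}.
\]

\emph{The case $X_7$.} Let $\xi=z$ and $w=\pm u$. Define $A^*$ by $e^2\mapsto e^2+ue^1$, and set
$Z'=\frac u4e^1f^2e^3f^3+w\,zf^1e^2e^3$, which lies in $\Lambda^4_{27}$ by \eqref{27}. Then
\[
A^*\sph=\sph+\tfrac u2ze^1f^2,\qquad A^*(\sps+Z')=\sps+w\,zf^1e^2e^3+uwX_7 .
\]

\emph{The case $X_1$.} The function $S(\rho)=7\int_0^1(1-2\rho\cos^22\pi t)^{1/3}\dd t-7$ satisfies $S(0)=0$ and $S'(0)\ne0$. So $q'=S^{-1}(\pm q^2)/q$ is smooth near $q=0$ and vanishes there. Let $\xi=z$, $w=\sqrt2\,q'\cos2\pi t$ and $k=(1-uw)^{1/3}$. Define $A^*$ by
\[
z\mapsto kz,\qquad e^1\mapsto k^{-1}(e^1+we^2),\qquad e^2\mapsto k^{-1}(e^2+ue^1),\qquad e^3\mapsto k^{-1}e^3 .
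\]
Then $\det A=k$, $A^*e^{123}=e^{123}$ and $A^*\sph=\sph+\frac12z(ue^1f^2+we^2f^1)$. Define $Z'$ by
\[
A^*(\sps+Z')=\sps\pm q^2X_1+\tfrac m2z(e^{123}-f^{123}),\qquad 4m=7k-7\mp q^2 .
\]
The function $m$ has mean zero by the choice of $q'$. Since $A^*$ preserves $\mathcal W$, one has $Z'\in\mathcal W$, so $\pi_7Z'=0$. Moreover
\[
A^*\big(\sph\wedge(\sps+Z')\big)=(7\pm q^2+4m)\,\theta^{1\dots7}=7k\,\theta^{1\dots7}=A^*(\sph\wedge\sps),
\]
so $\pi_1Z'=0$.
\end{proof}

Generic 3-planes in $\R^7$ are disjoint. This allows waves of all the required kinds to be used at once, without interacting. In the next statement, $\nabla$ and the norms of tensors on $W$ are those of $h$.

\begin{Lem}\label{pipes}
There are universal constants $c_0,C_0>0$ with the following property. Let $(W,h)$ be a Riemannian 7-manifold, $Q\subset W$ a compact set and $B\ge1$. Let $L$ be sufficiently large in terms of $(W,h,Q)$, and let $\eta>0$ be sufficiently small in terms of $B$. Let $\vt$ be a coframe on $W$ and let $Z:W\to\Lambda^4$ be supported in $Q$, with
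\[
|\vt|,\,|\vt^{-1}|,\,|Z|\le B,\qquad|\pi_1Z|\le c_0,\qquad|\nabla\vt|,\,|\dd Z|\le L .
\]
Then there are forms $\alpha,\beta$ and maps $A:W\to\GL_+(7;\R)$, $Z':W\to\Lambda^4_{27}$ such that, for a constant $C=C(B)$:
\begin{enumerate}
\item $\big|\vt^*\sph+\dd\alpha-(A\vt)^*\sph\big|+\big|\vt^*(\sps+Z)+\dd\beta-(A\vt)^*(\sps+Z')\big|\le C\eta$;
\item $|A|,|A^{-1}|,|Z'|\le C$ and $|\dd A|,|\dd Z'|,|\nabla\dd\alpha|,|\nabla\dd\beta|\le CL\eta^{-4}$;
\item $|A-1|+|Z'|\le C_0(|Z|+\eta)^{1/2}$ at every point where $|Z|\le1$;
\item $\alpha,\beta,A-1,Z'$ are supported within distance $1/L$ of $\supp Z$, and $A$ is homotopic to $1$ through maps with such support.
\end{enumerate}
If $Z$ takes values in $\Lambda^4_{27}$, then one may take $Z'=0$.
\end{Lem}

\begin{proof}
Let $(X^i)$ be the basis of $\Lambda^4_{27}$ from Lemma \ref{basis} if $Z$ takes values there, and the basis of $\Lambda^4$ otherwise. Write $Z=\sum s_iX^i$. The kernel of $X^i$ is a rational 3-plane, so it projects to a 3-torus $T_i\subset T^7=\R^7/\Z^7$.

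Let $\rho>0$ be a universal constant, specified below. Choose a $T_i$-invariant function $b_i$ on $T^7$, supported within distance $\rho$ of $T_i$, such that $b_i^2$ has mean 1. The form $(b_i^2-1)X^i$ is closed and has mean zero. Hence it equals $\dd\Gamma_i$ for some $\Gamma_i:T^7\to\Lambda^3$.

Set
\[
\ell=\eta^2/L,\qquad\lambda=L\eta^{-3},\qquad\lambda'=L\eta^{-4}.
\]
Using an $\ell$-net, cover $\supp Z$ by convex balls $B_k=B_{2\ell}(x_k)$, each meeting $\supp Z$ and at most a universal number $N$ of the others. Choose $\chi_k:W\to[0,1]$ supported in $B_k$, with $\sum\chi_k^2=1$ on $\supp Z$ and $|\nabla^j\chi_k|\le C\ell^{-j}$ for $j=1,2$. The coordinates $y_k=\vt|_{x_k}\circ\exp_{x_k}^{-1}$ on $B_k$ satisfy
\begin{equation}\label{coord}
|\nabla\dd y_k|\le CL,\qquad|\dd y_k-\vt|\le C\eta^2 .
\end{equation}
For translations $v_{ki}\in T^7$, define
\[
q_{ki}=|s_i(x_k)|^{1/2}\,\chi_k\,b_i(\lambda y_k+v_{ki}).
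\]

The translations can be chosen so that the $q_{ki}$ have pairwise disjoint supports. Indeed, by \eqref{coord}, the map $\lambda(y_k-y_l)$ varies by at most $C\lambda\ell\eta^2=C\eta\le\rho$ on the convex set $B_k\cap B_l$. Therefore, given $v_{lj}$, the supports of $q_{ki}$ and $q_{lj}$ are disjoint unless $v_{ki}$ lies within distance $3\rho$ of a certain translate of $T_i+T_j$. This torus has dimension at most 6, so the excluded set has measure $O(\rho)$. If the translations are chosen one at a time, at most $35(N+1)$ such sets must be avoided at each step. This is possible for a sufficiently small universal $\rho$.

Apply Lemma \ref{wave} to $X^i$ with the sign of $s_i(x_k)$, and call the resulting covector $\xi_i$. Evaluate the resulting functions at $(q,t)=(q_{ki},\lambda'\xi_i(y_k))$ to obtain functions $A_{ki},Z'_{ki},\mu_{ki},\nu_{ki}$ on $B_k$. The coefficient of $X_1$ is proportional to $\pi_1Z$. So, for a small universal $c_0$, the corresponding $q_{ki}$ lie in a fixed compact subinterval of $I$.

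Let $A=A_{ki}$ and $Z'=Z'_{ki}$ on $\supp q_{ki}$, and let $A=1$ and $Z'=0$ elsewhere. Put
\[
\alpha=\sum_{k,i}(\dd y_k)^*\frac{\mu_{ki}}{\lambda'},\qquad
\beta=\sum_{k,i}(\dd y_k)^*\Big(\frac{s_i(x_k)\chi_k^2}{\lambda}\,\Gamma_i(\lambda y_k+v_{ki})+\frac{\nu_{ki}}{\lambda'}\Big).
\]
Since $|\dd\chi_k|\le C\eta\lambda$ and $|\dd q_{ki}|\le C\eta\lambda'$, differentiating and using \eqref{coord} gives
\begin{align*}
\dd\alpha&=\vt^*\sum_{k,i}\xi_i\wedge(\partial_t\mu)_{ki}+O(\eta),\\
\dd\beta&=\vt^*\sum_{k,i}\Big(\big(\pm q_{ki}^2-s_i(x_k)\chi_k^2\big)X^i+\xi_i\wedge(\partial_t\nu)_{ki}\Big)+O(\eta).
\end{align*}
On $B_k$ one has $|Z-Z(x_k)|\le2\eta^2$, and so $\sum_{k,i}s_i(x_k)\chi_k^2X^i=Z+O(\eta)$. At most one $q_{ki}$ is non-zero at any point. Hence (1) follows from \eqref{waveq}.

Each further derivative costs a factor of at most $C\lambda'$, which gives (2). For (3), note that $q_{ki}^2$ is at most a universal multiple of $|Z|+\eta$, and that $A-1$ and $Z'$ vanish at $q=0$. For (4), note that $4\ell\le1/L$, and scale the $q_{ki}$ to zero to obtain the homotopy. The final assertion follows from that of Lemma \ref{wave}.
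\end{proof}

\begin{Cor}\label{step}
After adjusting the constants, Lemma \ref{pipes} holds with $Z'=0$ for every $Z$ satisfying its hypotheses, with the following changes. The derivative bound in \emph{(2)} is $CL\eta^{-8}$. The estimate \emph{(3)} reads $|A-1|\le C_0(|Z|+\eta)^{1/4}$ wherever $|Z|\le c_0$. The distance in \emph{(4)} is $2/L$.
\end{Cor}

\begin{proof}
Apply the lemma to $(\vt,Z)$, and then to $(A\vt,Z')$ with $C(B)$ in place of $B$ and $CL\eta^{-4}$ in place of $L$. Since $Z'$ takes values in $\Lambda^4_{27}$, the second application leaves no such term. Add the two pairs of forms and compose the two maps $A$.
\end{proof}

\section{The critical values of $\SH_3$ and $\SH_4$}

Iterating Corollary \ref{step} removes any sufficiently small error exactly. It is essential that the threshold does not depend on the derivatives of the data.

\begin{Prop}\label{iterate}
There is a universal constant $\ep_*>0$ with the following property. Let $\phi_*$ be a $\SG$ 3-form on $M$ with Cartan metric $h$. Let $\phi$ and $\Psi$ be closed forms with
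\[
|\phi-\phi_*|_h\le\ep_*,\qquad|\Psi-\Theta(\phi)|_h\le\ep_* .
\]
Then there is a $\SG$ 3-form $\phi_\infty$, homotopic to $\phi_*$ and H\"older continuous with exponent $10^{-4}$, such that $\phi_\infty$ represents $[\phi]$ and $\Theta(\phi_\infty)$ represents $[\Psi]$.
\end{Prop}

\begin{proof}
Throughout the proof, $C$ is universal. Using the open stars of a barycentric subdivision, cover $M$ by eight open sets, each a disjoint union of contractible sets. Each carries a coframe adapted to $(\phi_*,h)$. Shrink them to a cover $W_0,\dots,W_7$ on which these coframes have bounded derivatives, and choose a subordinate partition of unity $(\zeta_j)$.

Let $\phi'$ be a 3-form within a small universal distance $\delta_0$ of $\phi_*$, let $E$ be a 4-form, and suppose that
\[
|E|\le\ep\le\ep_*,\qquad|\nabla\phi'|,\,|\nabla E|\le L,
\]
where $L$ is large in terms of the choices just made. The map $G$ of \S\ref{alg} gives a coframe $\vt$ on $W_j$ with $\vt^*\sph=\phi'$, $|\vt^{\pm1}|\le C$ and $|\nabla\vt|\le CL$. Apply Corollary \ref{step} with $\vt^*Z=\zeta_jE$ and $\eta=\ep^3$. Since $\Theta((A\vt)^*\sph)=(A\vt)^*\sps$, this yields forms $\alpha,\beta$ on $M$ with
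\[
|\dd\alpha|\le C\ep^{1/4},\qquad
\big|\Theta(\phi')+\zeta_jE+\dd\beta-\Theta(\phi'+\dd\alpha)\big|\le C\ep^3,\qquad
|\nabla\dd\alpha|,\,|\nabla\dd\beta|\le CL\ep^{-24}.
\]

Now let $\phi_n,\Psi_n$ be closed forms, put $E_n=\Psi_n-\Theta(\phi_n)$, and suppose that
\begin{equation}\label{ind}
|E_n|\le\ep_n,\qquad|\nabla\phi_n|,\,|\nabla E_n|\le L_n .
\end{equation}
Perform the above step for $j=0,\dots,7$ in turn, updating the 3-form each time and always taking $E=E_n$. Add the eight forms $\dd\alpha$ to $\phi_n$ and the eight forms $\dd\beta$ to $\Psi_n$, and call the results $\phi_{n+1},\Psi_{n+1}$. Summing the eight estimates shows that, for small $\ep_*$, the bounds \eqref{ind} hold at stage $n+1$ with
\[
\ep_{n+1}=\ep_n^2,\qquad L_{n+1}=L_n\ep_n^{-200},
\]
and that $|\phi_{n+1}-\phi_n|\le C\ep_n^{1/4}$.

Start from $(\phi,\Psi)$, with $\ep_0=\ep_*$ and $L_0$ large. If $\ep_*$ is small, then $\ep_*+C\sum\ep_n^{1/4}<\delta_0$. So all the 3-forms which occur stay within $\delta_0$ of $\phi_*$, and the induction continues indefinitely. Moreover $L_n\le L_0\ep_n^{-200}$. By interpolation,
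\[
\|\phi_{n+1}-\phi_n\|_{C^{0,s}}=O\big(\ep_n^{(1-s)/4-400s}\big),
\]
which is summable for $s=10^{-4}$. Thus $\phi_n$ converges in $C^{0,s}$ to a $\SG$ 3-form $\phi_\infty$, linearly homotopic to $\phi_*$. Finally, $\Psi_n=\Theta(\phi_n)+E_n$ converges uniformly to $\Theta(\phi_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
If $\phi$ and $\Theta(\phi)$ represent $a$ and $b$, then passing to the limit gives
\begin{equation}\label{cup}
\int_Ma\cup b=\int_M\phi\wedge\Theta(\phi)=7\int_M\vol_\phi>0 .
\end{equation}
Conversely, suppose that $\int_Ma\cup b=7V>0$. It suffices to produce data satisfying the hypotheses of Proposition \ref{iterate}. Let $\delta>0$ be small. The constants $C$ below are universal.

\emph{Step 1: a small error near the 5-skeleton.} Fix a Cartan metric for $\phi_*$, and let $K$ be the 5-skeleton of a triangulation of $M$. By Theorem \ref{hol}, after moving $K$, there are closed forms $\phi\in a$ and $\Psi\in b$ which are $\delta$-close to $\phi_*$ and $\Theta(\phi_*)$ near $K$. By Theorem \ref{hp}, one may alter $\phi$ within $a$, away from $K$, so that it becomes a $\SG$ 3-form on all of $M$, homotopic to $\phi_*$.

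Choose a thin neighbourhood $U$ of $K$, with smooth boundary and volume less than $V/2$. Applying Theorem \ref{vol} to $M\setminus U$, arrange that $\int_M\vol_\phi=V$. By \S\ref{alg}, $\phi$ has a Cartan metric $h$ for which $E=\Psi-\Theta(\phi)$ satisfies $|E|_h\le C\delta$ on $U$. The set $W=M\setminus K$ is homotopy equivalent to the dual 1-skeleton. It is therefore connected and carries a coframe $\vt$ adapted to $(\phi,h)$.

\emph{Step 2: a small scalar error everywhere.} Write $E\wedge\phi=f\vol_\phi$. Then $\int_Mf\vol_\phi=7V-7V=0$. Let $\chi':M\to[0,1]$ be supported in $U$ and equal to 1 near $K$. Define a constant $f_0$ by
\[
\int_M(1-\chi')(f_0-f)\,\vol_\phi=0 .
\]
Since $|f|\le C\delta$ on $U$, and $U$ has volume less than $V/2$, one has $|f_0|\le C\delta$.

As $W$ is connected, the integrand has a primitive with compact support in $W$. Wedge product with $\phi$ maps 3-forms onto 6-forms, so this primitive may be written $\gamma\wedge\phi$, with $\gamma$ compactly supported in $W$. Replace $\Psi$ by $\Psi+\dd\gamma$. This leaves $E$ unchanged near $K$ and replaces $f$ by $\chi'f+(1-\chi')f_0$. Hence $|\pi_1E|_h\le C\delta$ on all of $M$.

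\emph{Step 3: a small error everywhere.} Choose $\chi:M\to[0,1]$ equal to 1 near $K$, such that $|E|_h\le C\delta$ on $\supp\chi$. Define $Z$ by $\vt^*Z=(1-\chi)E$. By Step 2, Corollary \ref{step} applies on a relatively compact neighbourhood of $\supp Z$ in $W$, for suitable $B$ and $L$. Put $\phi_*'=(A\vt)^*\sph$ and $h'=(A\vt)^*g_0$ there, and extend them by $\phi$ and $h$. Then $\phi_*'$ is a $\SG$ 3-form homotopic to $\phi_*$, with Cartan metric $h'$. Measured with $h'$,
\[
\phi+\dd\alpha-\phi_*'=O(\eta),\qquad\Psi+\dd\beta-\Theta(\phi+\dd\alpha)=\chi E+O(\eta),
\]
where the implied constants depend only on $B$. On $\supp\chi$ one has $|A-1|\le C(\delta+\eta)^{1/4}$, and hence $|\chi E|_{h'}\le C\delta$. Choosing first $\delta$ and then $\eta$ small, Proposition \ref{iterate} applies to $\phi_*'$, $h'$, $\phi+\dd\alpha$ and $\Psi+\dd\beta$. This proves the first part of the theorem.

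Finally, let $V>0$, and let one of $a,b$ be a given non-zero class. By Poincar\'e duality, the other can be chosen so that $\int_Ma\cup b=7V$. Let $\phi$ be the resulting continuous form. Both $\phi$ and $\Theta(\phi)$ are weakly closed, so by \eqref{deriv} they are critical points of $\SH_3$ and $\SH_4$, respectively. By \eqref{cup}, both have volume $V$.
\end{proof}

\end{document}
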